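\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\DN}{\Delta_p^N}
\newcommand{\Ha}{\mathcal H^{n-1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}

\title[The Faber--Krahn inequality in non-divergence form]{The Faber--Krahn inequality for nonlinear elliptic operators in non-divergence form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that balls minimize the first eigenvalue of the normalized $p$-Laplacian among domains of given volume when $p\ge2$, and that they do not when $1<p<2n/(n+1)$. We also determine all convex, homogeneous and rotation invariant Hessian operators for which balls are optimal. In particular, the Faber--Krahn inequality fails for Pucci's maximal operator, even among convex domains.
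\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Faber--Krahn inequality
\begin{equation}\label{eq:FK}
\lambda_F(\Om)\,|\Om|^{2/n}\ge\lambda_F(B_1)\,|B_1|^{2/n}
\end{equation}
for the principal Dirichlet eigenvalue $\lambda_F$ of an operator $F$ in non-divergence form. Here $n\ge2$ and $\Om\subset\R^n$ is a bounded smooth domain. We treat two kinds of operators. The first is the normalized $p$-Laplacian
\begin{equation}\label{eq:npl}
\DN u=|\nabla u|^{2-p}\dv\big(|\nabla u|^{p-2}\nabla u\big)
=\Delta u+(p-2)\frac{\langle D^2u\,\nabla u,\nabla u\rangle}{|\nabla u|^2},
\end{equation}
where $1<p<\infty$. It governs the tug-of-war game with noise \cite{PS}. The second kind consists of the Hessian operators
\begin{equation}\label{eq:convex}
F(D^2u)=\max_{B\in\mathcal K}\Tr(BD^2u),
\end{equation}
where $\mathcal K$ is a compact convex set of positive definite symmetric matrices that is invariant under orthogonal conjugation. These are exactly the uniformly elliptic operators of the Hessian that are convex, positively homogeneous of degree one and rotation invariant. The main example is Pucci's maximal operator, for which $\mathcal K=\{a_0I\le B\le a_1I\}$ with $0<a_0<a_1$.

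For the Laplacian, \eqref{eq:FK} is the classical theorem of Faber and Krahn. It follows by rearranging the Rayleigh quotient, and the same argument handles the variational $p$-Laplacian. Hamel, Nadirashvili and Russ \cite{HNR} obtained inequalities of this type for linear operators with drift. The operators \eqref{eq:npl} and \eqref{eq:convex} have no Rayleigh quotient. Their principal eigenvalues are defined through supersolutions, following Berestycki, Nirenberg and Varadhan \cite{BNV}, and the corresponding theory is due to Birindelli and Demengel \cite{BD} and to Quaas and Sirakov \cite{QS}, among others.

The radial eigenfunctions of \eqref{eq:npl} were computed by Kawohl, Kr\"omer and Kurtz \cite{KKK}. Crasta, Fragal\`a and Kawohl \cite{CFK} proved a lower bound for the eigenvalue in terms of the volume, with a non-optimal constant, and posed \eqref{eq:FK} as an open problem. Crasta and Fragal\`a \cite{CF} later established a Brunn--Minkowski inequality for this eigenvalue. For Pucci's maximal operator, Birindelli and Leoni \cite{BL} asked whether symmetry minimizes the eigenvalue at fixed volume, and confirmed this within an explicit family of planar domains. We are not aware of an earlier proof or disproof of \eqref{eq:FK} for \eqref{eq:npl} with $1<p<\infty$, $p\ne2$, or for Pucci's maximal operator.

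Our starting point is the method of Kurkinen and Siltakoski \cite{KS} for Harnack's inequality, which builds on an equivalence found by Parviainen and V\'azquez \cite{PV}. On radial functions a non-divergence operator acts as a divergence form operator in a fictitious dimension. This produces explicit comparison functions, which take the place of energy estimates, and it identifies the critical exponent. For \eqref{eq:npl} the fictitious dimension is
\begin{equation}\label{eq:d}
d=1+\frac{n-1}{p-1}.
\end{equation}

The Faber--Krahn problem sets $d$ against the true dimension $n$. When $p>2$, we show that the Schwarz symmetrization in $\R^n$ of an arbitrary eigenfunction satisfies the integrated radial eigenvalue inequality in dimension $d$. For this we use Talenti's level set method \cite{T}; see \cite{FM} for related comparison results with gradient terms. When $p<2$, a central hole of radius $\rho$ removes a volume of order $\rho^n$. It raises the eigenvalue only by its capacity in dimension $d$, which is of order $\rho^{d-2}$. Hence the ball loses as soon as $d>n+2$.

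For the operators \eqref{eq:convex}, we perturb the radial eigenfunction by a rapidly oscillating boundary layer. Convexity converts the oscillation into a gain of a definite sign. This kind of bias is familiar from the homogenization of oscillating Dirichlet data \cite{Fe}.

\subsection{Results}
We write $\lambda_p$ for the eigenvalue of \eqref{eq:npl}. In \cite{CFK} the operator carries an extra factor $1/p$, which has no effect on \eqref{eq:FK}. Let $j$ be the first positive zero of the Bessel function $J_{d/2-1}$.

\begin{theorem}\label{thm:true}
Let $p\ge2$ and let $\Om\subset\R^n$ be a bounded smooth domain with $|\Om|=|B_R|$. Then
\[
\lambda_p(\Om)\ge\lambda_p(B_R)=(p-1)\frac{j^2}{R^2},
\]
with equality only if $\Om$ is a ball.
\end{theorem}

This does not extend to all $p>1$. For $0<\rho<1$, denote $S_\rho=\{\rho<|x|<1\}$.

\begin{theorem}\label{thm:false}
Let $1<p<\frac{2n}{n+1}$. Then \eqref{eq:FK} fails for $\DN$ on the shell $S_\rho$ for all small $\rho$. If $n\ge3$, it also fails on a bounded smooth domain with connected boundary. On the other hand, if $p\ge\frac{2n}{n+1}$, then every shell satisfies \eqref{eq:FK}.
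\end{theorem}

For the Hessian operators we obtain a complete characterization.

\begin{theorem}\label{thm:convex}
Let $F$ be of the form \eqref{eq:convex}. If $F(X)$ depends only on $\Tr X$, then \eqref{eq:FK} holds. In every other case, for each $\eps>0$ there is $h\in C^\infty(\mathbb S^{n-1})$ with $\|h\|_{C^2}<\eps$ such that the domain $\Om=\{r\omega:\omega\in\mathbb S^{n-1},\ 0\le r<1+h(\omega)\}$ satisfies
\[
|\Om|<|B_1|\qquad\text{and}\qquad\lambda_F(\Om)\le\lambda_F(B_1).
\]
In particular, \eqref{eq:FK} fails among smooth uniformly convex domains for Pucci's maximal operator, in every dimension and for all $a_0<a_1$.
\end{theorem}

Thus the inequality proposed in \cite{CFK} is false in general and true for all $p\ge2$. Two cases are not decided here: general domains when $\frac{2n}{n+1}\le p<2$, and simply connected planar domains when $p<2$.

Section \ref{sec:pre} contains the definitions and the comparison principle that we use, and Section \ref{sec:comp} contains the comparison functions. Theorems \ref{thm:true}, \ref{thm:convex} and \ref{thm:false} are proved in Sections \ref{sec:true}, \ref{sec:convex} and \ref{sec:range}, respectively.

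\section{Prerequisites}\label{sec:pre}

For a unit vector $e$, denote
\[
L_eu=\Delta u+(p-2)\langle D^2u\,e,e\rangle .
\]
This operator is elliptic, and $\DN u=L_eu$ with $e=\nabla u/|\nabla u|$ whenever $\nabla u\neq0$.

\begin{definition}
A function $v\in C(\Om)$ is a viscosity supersolution to $\DN v+f(v)=0$ if the following holds. Whenever $\vp\in C^2$ touches $v$ from below at $x\in\Om$, we have
\[
L_e\vp(x)+f(v(x))\le0
\]
for $e=\nabla\vp(x)/|\nabla\vp(x)|$ if $\nabla\vp(x)\ne0$, and for some unit vector $e$ otherwise. Subsolutions are defined by touching from above and reversing the inequality. A solution is both a subsolution and a supersolution.
\end{definition}

For \eqref{eq:convex} we use the usual viscosity solutions \cite{CC}. If $F$ is either \eqref{eq:npl} or \eqref{eq:convex}, we set
\[
\lambda_F(\Om)=\sup\{\mu\in\R: Fv+\mu v=0\text{ has a positive supersolution in }\Om\}.
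\]
We need the following known facts.

\begin{theorem}\label{thm:known}
\textup{(a)} If $\Om$ is a bounded smooth domain, then there is a viscosity solution $u\in C(\overline\Om)$ to $\DN u+\lambda_p(\Om)u=0$ that is positive in $\Om$ and vanishes on $\partial\Om$ \cite{BD,CFK}. Moreover, $u\in C^1(\Om)$ \cite{APR}.

\textup{(b)} If $F$ is of the form \eqref{eq:convex}, then $\lambda_F(B_1)>0$. There is a solution $\psi\in C(\overline{B_1})$ to $F(D^2\psi)+\lambda_F(B_1)\psi=0$ that is positive in $B_1$ and vanishes on $\partial B_1$, and it is unique up to a positive factor \cite{QS}. Moreover, $\psi\in C^2(B_1)$ \cite[Chapter 8]{CC}.
\end{theorem}

By uniqueness, $\psi$ is radial. Away from $r=0$, its equation expresses $\psi''$ as a Lipschitz function of $(r,\psi,\psi')$. Hence $\psi$ extends as a $C^2$ function past $r=1$, and $\psi'(1)<0$.

All our upper bounds for eigenvalues come from the next lemma. The translation argument in its proof is a standard way to handle vanishing gradients in level set equations \cite{ES}.

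\begin{lemma}\label{lem:comp}
Let $F$ be either \eqref{eq:npl} or \eqref{eq:convex}, and let $\mu\ge0$. Suppose that $u\ge0$ is Lipschitz in $\R^n$, has nonempty compact support in $\Om$, and is $C^2$ in $\{u>0\}$. If
\[
Fu+\mu u\ge0\qquad\text{wherever }u>0\text{ and }\nabla u\neq0,
\]
then $\lambda_F(\Om)\le\mu$.
\end{lemma}

\begin{proof}
Otherwise there is a positive supersolution $v$ to $Fv+\mu'v=0$ for some $\mu'>\mu$. For $y$ in a small ball around the origin, let
\[
m(y)=\max_{x\in\Om}\frac{u(x+y)}{v(x)}>0,
\]
and let $x_y$ be a maximum point. The function $m$ is Lipschitz, and $u(\cdot+y)/m(y)$ touches $v$ from below at $x_y$. If $\nabla u(x_y+y)\ne0$, then the inequalities for $u$ and $v$ give $(\mu'-\mu)v(x_y)\le0$, which is impossible. Thus $\nabla u(x_y+y)=0$, and so
\[
m(y')\ge\frac{u(x_y+y')}{v(x_y)}=m(y)+o(|y'-y|).
\]
It follows that $\nabla m=0$ at every point of differentiability, so $m$ is constant. For $x$ near $x_0$, the choice $y=x_0-x$ now gives
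\[
m(0)v(x_0)=u(x_0)=u(x+y)\le m(0)v(x).
\]
Hence a constant touches $v$ from below at $x_0$. This yields $\mu'v(x_0)\le0$, a contradiction.
\end{proof}

If $u(x)=U(|x|)$ and $U'\ne0$, then
\begin{equation}\label{eq:radial}
\DN u=(p-1)\Big(U''+\frac{d-1}{r}U'\Big)=(p-1)\,r^{1-d}(r^{d-1}U')'
\end{equation}
with $d$ as in \eqref{eq:d}. Let $\phi(r)=r^{1-d/2}J_{d/2-1}(r)$. This is a smooth even function that solves $r^{1-d}(r^{d-1}\phi')'+\phi=0$ and is positive on $[0,j)$. For the shell we define
\begin{equation}\label{eq:SL}
\Lambda(\rho)=\min_{0\ne U\in H_0^1(\rho,1)}\frac{\int_\rho^1|U'|^2r^{d-1}\,dr}{\int_\rho^1U^2r^{d-1}\,dr}.
\end{equation}
The following formulas are elementary. The first one is in \cite{KKK}.

\begin{lemma}\label{lem:radial}
We have $\lambda_p(B_R)=(p-1)j^2R^{-2}$ and $\lambda_p(S_\rho)=(p-1)\Lambda(\rho)$.
\end{lemma}

\begin{proof}
By \eqref{eq:radial}, the function $\phi(j|x|/R)$ and the positive minimizer in \eqref{eq:SL} are viscosity solutions with these eigenvalues. At a critical point we may take $e=x/|x|$, or any $e$ if $x=0$. This gives the lower bounds. For the upper bounds, apply Lemma \ref{lem:comp} to the corresponding functions on slightly smaller balls and shells. Then use the continuity of the Sturm--Liouville eigenvalue with respect to the endpoints.
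\end{proof}

\section{Comparison functions}\label{sec:comp}

We construct two comparison functions. The first one shows that we can remove an axis from a shell without changing its eigenvalue. Write $x=(x',x_n)$.

\begin{lemma}\label{lem:axis}
Let $n\ge3$, $1<p<2$ and $\mu>\lambda_p(S_\rho)$. Then there is a function $u$ that satisfies the assumptions of Lemma \ref{lem:comp} for $F=\DN$ and this $\mu$ in the set $S_\rho\setminus\{x'=0\}$.
\end{lemma}

\begin{proof}
\textbf{Step 1: A strict radial subsolution.}
Let $\mu_0=\lambda_p(S_\rho)$, and let $U$ be the positive minimizer in \eqref{eq:SL} with $\max U=1$. Since $(r^{d-1}U')'<0$ in $(\rho,1)$, the function $U$ has only one critical point in $[\rho,1]$. This point is a nondegenerate maximum, so $|U'|^2\le C(1-U)$. For $0<\eps<1$, set
\[
H(t)=\int_0^t(1-s)^\eps e^{4\eps s}\,ds,\qquad V(x)=H(U(|x|)).
\]
Then
\[
\frac{H''(t)}{H'(t)}=\eps\Big(4-\frac1{1-t}\Big),\qquad H(t)\ge t(1-t)^\eps\ge e^{-4\eps}tH'(t).
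\]
Since $H'(1)=0$ and $|H''(U)||U'|^2\le C\eps H'(U)$, we have $V\in C^2(\overline{S_\rho})$, and $D^2V=0$ on the critical sphere $\{U=1\}$. Off this sphere, \eqref{eq:radial} gives
\[
\DN V+e^{4\eps}\mu_0V\ge(p-1)\,\eps H'(U)\Big(4-\frac1{1-U}\Big)|U'|^2 .
\]
Where $U\le\frac12$, the right-hand side has a positive lower bound. Where $U\ge\frac12$, it is at least $-C\eps$, and there $V\ge\frac14$. We can therefore fix $\eps$ so small that $\DN V+\mu V$ has a positive lower bound off the critical sphere.

This inequality is stable under small changes of the gradient. More precisely, there is $\kappa>0$ such that
\begin{equation}\label{eq:stable}
L_eV(x)+\mu V(x)\ge\kappa\qquad\text{for }e=\frac{\nabla V(x)+\xi}{|\nabla V(x)+\xi|},
\end{equation}
whenever $x\in\overline{S_\rho}$, $|\xi|\le\kappa$ and $\nabla V(x)+\xi\ne0$. Indeed, near the critical sphere $D^2V$ is small and $V\ge\frac14$, so every $e$ works. Elsewhere $|\nabla V|$ is bounded away from zero, and \eqref{eq:stable} follows by continuity.

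\textbf{Step 2: Removing the axis.}
Let $s=|x'|$ and
\[
\Gamma(s)=\log s+2\sqrt s-3,\qquad w=V+\delta\,\Gamma(|x'|),
\]
where $\delta>0$ is small. For $0<s\le1$ we have
\[
\Gamma<0,\qquad 0<\Gamma'\le\frac2s,\qquad\Gamma''<0,\qquad\Gamma''+\frac{\Gamma'}{s}=\frac12s^{-3/2}.
\]
Consider a point where $\nabla w\neq0$, and let $e=\nabla w/|\nabla w|$. By axial symmetry, $e$ lies in the plane spanned by $(x',0)$ and $e_n$. Hence $\langle D^2\Gamma\,e,e\rangle\le0$. Since $p<2$ and $n\ge3$, it follows that
\[
L_e\Gamma+\mu\Gamma\ge\Gamma''+\frac{n-2}{s}\Gamma'+\mu\Gamma\ge\frac14s^{-3/2}-C .
\]
If $s\ge2\delta/\kappa$, then \eqref{eq:stable} applies and gives $\DN w+\mu w\ge\kappa-C\delta$. If $s<2\delta/\kappa$, then we only use the boundedness of $D^2V$ and obtain
\[
\DN w+\mu w\ge-C+\frac\delta4\Big(\frac{2\delta}{\kappa}\Big)^{-3/2}.
\]
Both bounds are positive for small $\delta$. Also, $w$ is positive somewhere, and it is negative on $\partial S_\rho$ and near the axis. Thus $u=\max\{w,0\}$, extended by zero, has the required properties.
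\end{proof}

The second comparison function describes a boundary layer. In its application, $\theta$ is a slow variable along the boundary, while $y$ and $z$ are fast tangential and normal variables.

\begin{lemma}\label{lem:layer}
Let $a,A,b>0$, and let $\chi\in C_c^\infty((0,\pi))$ satisfy $0\le\chi\le1$. There are constants $C,c_0>0$ such that the following holds for all small $\delta>0$. There exist $Z>0$ and a smooth function $W(\theta,y,z)$ on $[0,\pi]\times\R\times[-1,\infty)$, $2\pi$-periodic in $y$, with these properties:
\begin{enumerate}
\item[(i)] $W$ depends only on $z$ when $\theta$ is near $0$ or $\pi$. For $z\ge Z+1$ it is a nonnegative, nonincreasing and convex function of $z$ alone, and it vanishes for $z\ge Z+2$.
\item[(ii)] $|W_{yy}|+|W_{yz}|+|W_{zz}|\le C\delta$.
\item[(iii)] $AW_{zz}+aW_{yy}+bW_{yz}^2>0$ for $-1\le z\le Z+1$.
\item[(iv)] $W(\theta,y,0)=\delta\chi(\theta)\cos y-c_0\delta^2\chi(\theta)^2+m$ for a constant $0\le m\le C\delta^{5/2}$.
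\end{enumerate}
\end{lemma}

\begin{proof}
Denote $\mathcal L=A\partial_z^2+a\partial_y^2$, $c=\sqrt{a/A}$ and $\gamma=bc^2$. The functions
\[
W_1=e^{-cz}\cos y,\qquad W_2=-\frac\gamma8e^{-2cz}\Big(\frac1a+\frac{z\cos2y}{Ac}\Big)
\]
satisfy
\[
\mathcal LW_1=0,\qquad\mathcal LW_2=-\gamma e^{-2cz}\sin^2y=-b\,(\partial_y\partial_zW_1)^2 .
\]
Define $Z$ by $e^{-cZ/2}=\delta^2$. Let $\zeta$ be a smooth cut-off function with $0\le\zeta\le1$, $\zeta(z)=1$ for $z\le Z$ and $\zeta(z)=0$ for $z\ge Z+1$, whose derivatives are bounded independently of $\delta$. Set
\[
W_3(z)=\int_z^\infty(s-z)e^{-cs/2}\zeta(s-1)\,ds
\]
and
\[
W=\zeta(z)\big(\delta\chi(\theta)W_1+\delta^2\chi(\theta)^2W_2\big)+\delta^{5/2}W_3 .
\]
We have $W_3\ge0$, $W_3'\le0$, $W_3''=e^{-cz/2}\zeta(z-1)$ and $W_3(0)\le4/c^2$. This gives (i), (ii) and (iv) with $c_0=\gamma/(8a)$.

Let now $-1\le z\le Z+1$. Replacing $\zeta(z)$ by $1$ in the definition of $W$ affects its derivatives only for $z\ge Z$. There the change is $O(\delta e^{-cz})$, which is $O(\delta^3e^{-cz/2})$ by the choice of $Z$. Therefore
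\begin{align*}
\mathcal LW&\ge-\gamma\delta^2\chi^2e^{-2cz}\sin^2y+\big(A\delta^{5/2}-C\delta^3\big)e^{-cz/2},\\
W_{yz}&=c\,\delta\chi e^{-cz}\sin y+O(\delta^2e^{-cz/2}).
\end{align*}
The terms of order $\delta^2$ cancel in $\mathcal LW+bW_{yz}^2$, and we obtain
\[
\mathcal LW+bW_{yz}^2\ge\big(A\delta^{5/2}-C\delta^3\big)e^{-cz/2}.
\]
This is positive for small $\delta$.
\end{proof}

\section{The Faber--Krahn inequality for \texorpdfstring{$p\ge2$}{p>=2}}\label{sec:true}

The case $p=2$ is classical, so we assume $p>2$. Throughout this section, $\Om$ is a bounded domain with $|\Om|=|B_R|$ and $f:[0,\infty)\to[0,\infty)$ is continuous. Further, $u\in C^1(\Om)\cap C(\overline\Om)$ is a viscosity subsolution to
\[
\DN u+f(u)=0
\]
that is positive in $\Om$ and vanishes on $\partial\Om$.

We first pass to a weak formulation. The argument is that of Julin and Juutinen \cite{JJ}; see also \cite{APR}.

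\begin{lemma}\label{lem:weak}
For every nonnegative Lipschitz function $\vp$ with compact support in $\Om$, we have
\begin{equation}\label{eq:weak}
\int_\Om|\nabla u|^{p-2}\langle\nabla u,\nabla\vp\rangle\,dx\le\int_\Om f(u)|\nabla u|^{p-2}\vp\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Consider the sup-convolution
\[
u_\eps(x)=\max_{y\in\overline\Om}\Big(u(y)-\frac{|x-y|^2}{2\eps}\Big).
\]
It is semiconvex, and a maximum point $y=y_\eps(x)$ satisfies $|x-y|\le C\sqrt\eps$. Let $\eps$ be small, and let $x$ be a point near the support of $\vp$ at which $u_\eps$ is twice differentiable. Then $\nabla u_\eps(x)=\nabla u(y)$, and $(\nabla u_\eps(x),D^2u_\eps(x))$ is a superjet of $u$ at $y$. Hence, almost everywhere near the support of $\vp$,
\begin{equation}\label{eq:ae}
\Delta_pu_\eps:=|\nabla u_\eps|^{p-2}\DN u_\eps\ge-f(u(y_\eps))|\nabla u(y_\eps)|^{p-2}.
\end{equation}
Both sides are zero where $\nabla u_\eps=0$.

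Let $v_i$ be standard mollifications of $u_\eps$. Their gradients are locally uniformly bounded and $D^2v_i\ge-I/\eps$, so $\Delta_pv_i\ge-C(\eps)$ on the support of $\vp$. Their first and second derivatives converge almost everywhere to those of $u_\eps$. By Fatou's lemma,
\[
\int\vp\,\Delta_pu_\eps\,dx\le\liminf_{i\to\infty}\int\vp\,\Delta_pv_i\,dx=-\int|\nabla u_\eps|^{p-2}\langle\nabla u_\eps,\nabla\vp\rangle\,dx .
\]
We combine this with \eqref{eq:ae} and let $\eps\to0$, using that $u\in C^1(\Om)$.
\end{proof}

Let $M=\max u$. For $0<t<M$, define $r(t)\in(0,R)$ by $|\{u>t\}|=|B_{r(t)}|$. The function $r$ is strictly decreasing. Therefore the Schwarz symmetrization
\[
u^*(s)=\sup\{t\in(0,M):r(t)>s\},\qquad0\le s<R,
\]
is continuous and positive, and it satisfies $u^*(r(t))=t$. Denote
\[
\Sigma_t=\{u=t,\ \nabla u\neq0\},\qquad P(t)=\Ha(\Sigma_t),\qquad\Theta(t)=\frac{P(t)}{\sigma r(t)^{n-1}},
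\]
where $\sigma=\Ha(\mathbb S^{n-1})$. By the coarea formula, $P(t)$ is the perimeter of $\{u>t\}$ for almost every $t$. The isoperimetric inequality then gives $\Theta\ge1$ almost everywhere. Finally, let
\begin{equation}\label{eq:green}
Tg(\rho)=\int_\rho^Rs^{1-d}\int_0^sg(\tau)\tau^{d-1}\,d\tau\,ds
\end{equation}
be the radial Green operator of the Laplacian in dimension $d$.

\begin{proposition}\label{prop:sym}
For every $0<\rho<R$, we have
\begin{equation}\label{eq:sym}
u^*(\rho)\le\int_0^{u^*(\rho)}\Theta(t)^{\frac p{p-1}}\,dt\le\frac1{p-1}\,T[f(u^*)](\rho).
\end{equation}
\end{proposition}

\begin{proof}
The first inequality follows from $\Theta\ge1$. We prove the second one in three steps.

\textbf{Step 1: Estimates on level sets.}
Define
\begin{gather*}
I(t)=\int_{\Sigma_t}|\nabla u|^{p-1}\,d\Ha,\qquad D(t)=\int_{\Sigma_t}\frac{d\Ha}{|\nabla u|},\\
\Phi(t)=\int_{\{u>t\}}f(u)|\nabla u|^{p-2}\,dx .
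\end{gather*}
Since $p>2$, the integrand in $\Phi$ vanishes on the critical set. By the coarea formula, $\Phi$ is locally absolutely continuous on $(0,M]$ with $\Phi(M)=0$, and for almost every $t$
\begin{equation}\label{eq:coarea}
-\Phi'(t)=f(t)\int_{\Sigma_t}|\nabla u|^{p-3}\,d\Ha,\qquad D(t)\le-\sigma r(t)^{n-1}r'(t).
\end{equation}
Testing \eqref{eq:weak} with $\min\{1,(u-t)_+/\eps\}$ and letting $\eps\to0$, we get $I\le\Phi$ almost everywhere. In particular, $\Phi>0$ on $(0,M)$.

We now apply H\"older's inequality twice:
\begin{equation}\label{eq:holder}
P\le I^{\frac1p}D^{\frac{p-1}p},\qquad\int_{\Sigma_t}|\nabla u|^{p-3}\,d\Ha\le I^{\frac{p-2}p}D^{\frac2p}.
\end{equation}
The second estimate is valid because $-1\le p-3\le p-1$. The first estimate gives
\begin{equation}\label{eq:Dlow}
D\ge\big(P^p/\Phi\big)^{\frac1{p-1}}.
\end{equation}
Combining \eqref{eq:coarea}, \eqref{eq:holder} and \eqref{eq:Dlow}, we obtain
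\begin{equation}\label{eq:Phi}
-\Phi'\le f(t)\,D\,\Big(\frac\Phi D\Big)^{\frac{p-2}p}\le f(t)\,D\,\Big(\frac\Phi P\Big)^{\frac{p-2}{p-1}}.
\end{equation}

\textbf{Step 2: Passing to the fictitious dimension.}
Let $Y=(\Phi/\sigma)^{1/(p-1)}$. This function is locally absolutely continuous on $(0,M)$ and tends to zero as $t\to M$. We insert $P=\Theta\sigma r^{n-1}$ and the bound for $D$ from \eqref{eq:coarea} into \eqref{eq:Phi} and \eqref{eq:Dlow}. Since $\Theta\ge1$ and $\frac{n-1}{p-1}=d-1$, the result is
\begin{equation}\label{eq:system}
-Y'\le\frac{f(t)}{p-1}\,r^{d-1}(-r'),\qquad\Theta^{\frac p{p-1}}\le Y\,r^{1-d}(-r')
\end{equation}
for almost every $t\in(0,M)$.

\textbf{Step 3: Integration.}
Let $g\ge0$ be continuous, with primitive $G$. Then $G\circ r$ is monotone, and hence
\begin{equation}\label{eq:change}
\int_{t_1}^{t_2}g(r(t))(-r'(t))\,dt\le\int_{r(t_2-)}^{r(t_1+)}g(s)\,ds .
\end{equation}
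We integrate the first inequality in \eqref{eq:system} over $(t,M)$. Since $u^*(r(\tau))=\tau$, the estimate \eqref{eq:change} yields
\[
Y(t)\le\frac1{p-1}\int_0^{r(t)}f(u^*(s))s^{d-1}\,ds .
\]
We insert this into the second inequality in \eqref{eq:system} and integrate over $0<t<u^*(\rho)$. For these $t$ we have $\rho<r(t)<R$, so another application of \eqref{eq:change} gives \eqref{eq:sym}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:true}]
Let $u$ be the eigenfunction from Theorem \ref{thm:known}(a), and take $f(t)=\lambda_p(\Om)t$. The operator $T$ is symmetric with respect to the measure $d\nu=\rho^{d-1}d\rho$ on $(0,R)$, since its kernel is $\int_{\max\{\rho,\tau\}}^Rs^{1-d}\,ds$. The function $\phi_R(\rho)=\phi(j\rho/R)$ is positive on $(0,R)$ and satisfies $T\phi_R=R^2j^{-2}\phi_R$. We multiply \eqref{eq:sym} by $\phi_R$ and integrate to get
\[
\int u^*\phi_R\,d\nu\le\int\phi_R(\rho)\int_0^{u^*(\rho)}\Theta^{\frac p{p-1}}\,dt\,d\nu(\rho)\le\frac{\lambda_p(\Om)R^2}{(p-1)j^2}\int u^*\phi_R\,d\nu .
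\]
Together with Lemma \ref{lem:radial}, this proves the inequality.

If equality holds, then $\Theta=1$ almost everywhere in $(0,M)$. Hence almost every set $\{u>t\}$ is a ball up to a null set. These sets increase to $\Om$ as $t\searrow0$, so $\Om$ is also a ball up to a null set. Being a smooth domain, it is a ball.
\end{proof}

\begin{remark}
For $f\equiv1$, Proposition \ref{prop:sym} reads
\[
u^*(\rho)\le\frac{R^2-\rho^2}{2(n+p-2)} .
\]
The right-hand side is the solution in $B_R$. Thus Talenti's pointwise comparison holds for the torsion function of $\DN$ when $p>2$.
\end{remark}

\section{Convex Hessian operators}\label{sec:convex}

In this section we use Lemma \ref{lem:layer} to deform the radial eigenfunction. The gain comes from the following inequality. If $X$ is symmetric, $\|X\|\le N$ in the operator norm, and $e,e'$ are orthonormal, then the largest eigenvalue of $X$ satisfies
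\begin{equation}\label{eq:top}
\max_{|\xi|=1}\langle X\xi,\xi\rangle\ge\langle Xe,e\rangle+\frac{\langle Xe,e'\rangle^2}{2N}.
\end{equation}
To see this, let $s=\frac12(\langle Xe,e\rangle-\langle Xe',e'\rangle)$ and $t=\langle Xe,e'\rangle$. The larger eigenvalue of the corresponding $2\times2$ block is $\langle Xe,e\rangle+\sqrt{s^2+t^2}-s$, and $|s|\le\sqrt{s^2+t^2}\le N$.

\begin{proof}[Proof of Theorem \ref{thm:convex}]
Suppose first that $F$ depends only on the trace. Then there is $c>0$ such that $F(X)=c\Tr X$ when $\Tr X\le0$, while $F(X)>0$ otherwise. Hence $\lambda_F$ is $c$ times the first eigenvalue of the Laplacian, and \eqref{eq:FK} is the classical inequality. From now on, we assume that $F$ is not a function of the trace.

\textbf{Step 1: The operator at the boundary of the ball.}
Let $\psi$ be the radial eigenfunction from Theorem \ref{thm:known}(b), extended past $r=1$. Let $\mu=\lambda_F(B_1)$, $\alpha=\psi''(1)$ and $\beta=-\psi'(1)>0$. At a point $\omega\in\mathbb S^{n-1}$, the Hessian of $\psi$ is
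\[
X_\omega=\alpha\,\omega\otimes\omega-\beta(I-\omega\otimes\omega),
\]
and $F(X_\omega)=0$. In particular, $\alpha>0$.

Fix $\omega$ and choose $B\in\mathcal K$ with $\Tr(BX_\omega)=F(X_\omega)$. After averaging over the orthogonal maps that fix $\omega$, we may assume that $B=aI+(A-a)\,\omega\otimes\omega$ with $a,A>0$. By the invariance of $\mathcal K$,
\begin{equation}\label{eq:support}
F(X)\ge a\Tr X+(A-a)\langle X\xi,\xi\rangle\qquad\text{for all }X\text{ and }|\xi|=1 .
\end{equation}
Moreover, for every $\omega$,
\begin{equation}\label{eq:zero}
a\Tr X_\omega+(A-a)\alpha=0 .
\end{equation}
Taking $X=X_\omega$ and $\xi\perp\omega$ in \eqref{eq:support} gives $(A-a)(\alpha+\beta)\ge0$. Thus $A\ge a$.

We claim that $A>a$. Otherwise $\Tr X_\omega=0$, so $F(n\,\omega\otimes\omega-I)=0$ for every unit vector $\omega$. A trace-free symmetric matrix with eigenvalues $x_1\le\dots\le x_n$ and orthonormal eigenvectors $\omega_i$ equals
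\[
\sum_i\frac{x_i-x_1}{n}\,(n\,\omega_i\otimes\omega_i-I).
\]
Since $F$ is sublinear, we get $F(Y)\le0$ for every trace-free $Y$. Then $F(X+Y)\le F(X)\le F(X+Y)$ for all $X$, so $F$ depends only on the trace. This contradiction proves the claim.

\textbf{Step 2: Construction of a subsolution.}
Let $N=\|X_\omega\|+1$ and $b=(A-a)/(2N)>0$. Fix $\chi\not\equiv0$ as in Lemma \ref{lem:layer}, and let $W$ be the function given by that lemma for a small $\delta$ to be chosen later. Denote by $\theta\in[0,\pi]$ the angle between $x$ and $e_n$, and let $r=|x|$. For large $k$, define
\[
u(x)=\psi(r)+k^{-2}W\big(\theta,k\theta,k(1-r)\big),\qquad r\le1+\frac1k .
\]
By property (i), $u$ is a $C^2$ function and $u(0)=\psi(0)>0$. We claim that
\begin{equation}\label{eq:subsol}
F(D^2u)+\mu u\ge0\qquad\text{in }B_{1+1/k}
\end{equation}
for large $k$. Write $z=k(1-r)$.

Where $z\ge Z+1$, the function $u-\psi$ is radial and nonnegative, and it is convex and nondecreasing in $r$. Its Hessian is therefore positive semidefinite, and \eqref{eq:subsol} follows from the equation for $\psi$.

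In the layer $-1\le z\le Z+1$, we have $r=1+O(1/k)$. Let $\omega=x/r$, and let $e_\theta$ be the unit vector in the direction of increasing $\theta$. On the axis, $e_\theta$ can be any unit vector orthogonal to $\omega$. Every term in $D^2(u-\psi)$ in which fewer than two derivatives fall on the fast variables is $O(1/k)$. Hence, uniformly in the layer as $k\to\infty$, we have $u=o(1)$ and $D^2u=X+o(1)$, where
\[
X=X_\omega+W_{zz}\,\omega\otimes\omega-W_{yz}(\omega\otimes e_\theta+e_\theta\otimes\omega)+W_{yy}\,e_\theta\otimes e_\theta .
\]
By (ii), $\|X\|\le N$ if $\delta$ is small. Using \eqref{eq:support}, \eqref{eq:top} and \eqref{eq:zero}, we obtain
\begin{align*}
F(X)&\ge a\Tr X+(A-a)\langle X\omega,\omega\rangle+b\langle X\omega,e_\theta\rangle^2\\
&=AW_{zz}+aW_{yy}+bW_{yz}^2 .
\end{align*}
By (iii) and periodicity, this has a positive lower bound that does not depend on $k$. Since $F$ is Lipschitz, \eqref{eq:subsol} follows.

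\textbf{Step 3: The domain and its volume.}
Define
\[
h_k=\frac{W(\theta,k\theta,0)+\delta^{5/2}}{\beta k^2},\qquad\Om_k=\{r<1+h_k\}.
\]
The function $h_k$ is smooth on the sphere because it is constant near the poles. By (iv), $\|h_k\|_{C^2}\le C\delta$ for large $k$. On $\partial\Om_k$ we have $z=O(1/k)$, and therefore
\[
k^2u=-\beta k^2h_k+W(\theta,k\theta,0)+o(1)=-\delta^{5/2}+o(1)<0 .
\]
Thus $\max\{u,0\}$, restricted to $\Om_k$, has compact support in $\Om_k$. By \eqref{eq:subsol} and Lemma \ref{lem:comp}, $\lambda_F(\Om_k)\le\mu$ for large $k$.

On the other hand,
\[
|\Om_k|-|B_1|=\int_{\mathbb S^{n-1}}h_k\,d\Ha+O(k^{-4}),
\]
and the integral of $\chi(\theta)\cos k\theta$ over the sphere tends to zero. By (iv),
\[
\lim_{k\to\infty}\beta k^2\big(|\Om_k|-|B_1|\big)\le-c_0\delta^2\int_{\mathbb S^{n-1}}\chi(\theta)^2\,d\Ha+C\delta^{5/2}.
\]
We fix $\delta$ so small that this is negative and $\|h_k\|_{C^2}<\eps$ for large $k$. Then $\Om=\Om_k$ has the required properties for large $k$.

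Finally, such a domain is uniformly convex if $\eps$ is small. Pucci's maximal operator is not a function of the trace, since it is positive on nonzero trace-free matrices.
\end{proof}

\section{The range of exponents}\label{sec:range}

The only place in Section \ref{sec:true} where $p<2$ would change the level set estimates is the second inequality in \eqref{eq:holder}. We now show that some restriction on $p$ is necessary. The relevant threshold is
\begin{equation}\label{eq:threshold}
d-2=\frac{n-p}{p-1}>n\qquad\text{if and only if}\qquad p<\frac{2n}{n+1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:false}]
By Lemma \ref{lem:radial}, the inequality \eqref{eq:FK} for $S_\rho$ is equivalent to
\begin{equation}\label{eq:shell}
\Lambda(\rho)(1-\rho^n)^{2/n}\ge j^2 .
\end{equation}

\textbf{Step 1: A small hole.}
Assume that $p<\frac{2n}{n+1}$ and $\rho<\frac14$. Let
\[
\phi_1(r)=\phi(jr),\qquad\zeta(r)=\min\Big\{1,\frac{r-\rho}\rho\Big\}.
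\]
We multiply the equation for $\phi_1$ by $\zeta^2\phi_1r^{d-1}$ and integrate by parts to get
\[
\int_\rho^1\big(|(\zeta\phi_1)'|^2-j^2\zeta^2\phi_1^2\big)r^{d-1}\,dr=\int_\rho^{2\rho}|\zeta'|^2\phi_1^2\,r^{d-1}\,dr\le C\rho^{d-2}.
\]
Using $\zeta\phi_1$ in \eqref{eq:SL} gives $\Lambda(\rho)\le j^2+C\rho^{d-2}$. Therefore
\[
\Lambda(\rho)(1-\rho^n)^{2/n}\le\big(j^2+C\rho^{d-2}\big)\Big(1-\frac2n\rho^n\Big).
\]
By \eqref{eq:threshold}, this is less than $j^2$ for small $\rho$.

\textbf{Step 2: Connected boundary.}
Let $n\ge3$, and fix $\rho$ as in Step 1. Choose $\mu>\lambda_p(S_\rho)$ such that
\[
\mu|S_\rho|^{2/n}<\lambda_p(B_1)|B_1|^{2/n},
\]
and let $u$ be given by Lemma \ref{lem:axis}. The map $x\mapsto(|x'|,x_n)$ sends the support of $u$ to a compact subset of the half-annulus $\{(s,t):s>0,\ \rho^2<s^2+t^2<1\}$. Choose a smooth Jordan domain $G$ that contains this compact set and is compactly contained in the half-annulus. Then
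\[
\Om=\{x:(|x'|,x_n)\in G\}\subset S_\rho
\]
is a smooth domain. Its boundary is diffeomorphic to $\mathbb S^1\times\mathbb S^{n-2}$ and hence connected. By Lemma \ref{lem:comp}, $\lambda_p(\Om)\le\mu$, so \eqref{eq:FK} fails for $\Om$.

\textbf{Step 3: Shells above the threshold.}
By Theorem \ref{thm:true}, it remains to consider $\frac{2n}{n+1}\le p<2$. In this range $2<d\le n+2$. Let $r_2=\Lambda(\rho)^{1/2}$ and $r_1=\rho r_2$. After rescaling, the minimizer in \eqref{eq:SL} becomes a solution $U$ of $r^{1-d}(r^{d-1}U')'+U=0$ that is positive on $(r_1,r_2)$ and vanishes at the endpoints. The inequality \eqref{eq:shell} becomes $r_2^n\ge r_1^n+j^n$.

We change variables so that the equation takes the form $w''+Q(s)w=0$, with $s=r^m$, $1\le m\le n$ and $Q$ nonincreasing:
\begin{align*}
d\ge3:&\quad m=d-2,&w&=sU,&Q&=m^{-2}s^{\frac2m-2},\\
d<3:&\quad m=1,&w&=s^{\frac{d-1}2}U,&Q&=1+\frac{(d-1)(3-d)}{4s^2}.
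\end{align*}
Let $w_0$ be the function obtained from $\phi$ in the same way. It is positive on $(0,j^m)$. Suppose that $\ell:=r_2^m-r_1^m<j^m$, and set $w_1(s)=w(s+r_1^m)$. The Wronskian $w_0w_1'-w_0'w_1$ tends to zero as $s\to0$, and so
\[
0\le\int_0^\ell\big(Q(s)-Q(s+r_1^m)\big)w_0w_1\,ds=w_0(\ell)w_1'(\ell)<0 .
\]
This contradiction shows that $r_2^m\ge r_1^m+j^m$. Since $m\le n$, it follows that $r_2^n\ge r_1^n+j^n$.
\end{proof}

\begin{remark}
As $p\to1$, the inequality fails by an unbounded factor. Take $\rho=1-1/d$. The substitution $w=r^{(d-1)/2}U$ in \eqref{eq:SL} gives, for large $d$,
\[
\Lambda(\rho)\le\pi^2d^2+\frac{(d-1)(d-3)}{4\rho^2}\le Cd^2 .
\]
Since $j>d/2-1$ and $1-\rho^n\le n/d$, we conclude that
\[
\frac{\lambda_p(S_\rho)|S_\rho|^{2/n}}{\lambda_p(B_1)|B_1|^{2/n}}\le C(n)\,(p-1)^{2/n}.
\]
\end{remark}

\end{document}
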